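\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathfrak e}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_0^t\!\!\int_\Omega}

\title[Weak-strong uniqueness for Korteweg systems]{Weak-strong uniqueness for general Navier-Stokes-Korteweg and Euler-Korteweg systems, and its failure at quantum vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

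\begin{document}

\begin{abstract}
We prove weak-strong uniqueness for the Euler-Korteweg and Navier-Stokes-Korteweg systems on the torus, in any dimension, for every capillarity $\rho^s$, $s\in\R$, and every pressure $\rho^\gamma$, $\gamma\ge1$. The range known so far was $-1\le s\le2\gamma-3$. More generally, the capillarity, the pressure and the viscosity may be unrelated functions of the density, subject only to growth conditions under which the energy controls the mass and the stress. Under the same hypotheses we obtain global dissipative solutions of the Euler-Korteweg system and the viscous limit, with its optimal rate. We then show that a quantized vortex in the reference solution destroys uniqueness. In dimensions two and three, every smooth wave function with a nonempty, nondegenerate zero set gives infinitely many energy-conserving weak solutions of the quantum Euler system.
\end{abstract}

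\maketitle

\section{Introduction}

Korteweg fluids are compressible fluids whose energy depends on the gradient of the density. They describe liquid-vapour mixtures and, for one particular capillarity, superfluids and Bose gases. Smooth solutions of the inviscid model exist for short times away from vacuum \cite{BDD}, and global weak solutions are known in the quantum case \cite{AM,LV}. It is natural to ask when a weak solution must coincide with a regular one. We work on $\Omega=(\R/2\pi\mathbb Z)^d$, $d\ge1$.

\medskip
\noindent{\bf The two systems.} The density $\rho$ and the momentum $m=\rho u$ satisfy
\begin{equation}\label{sys}
\begin{aligned}
&\partial_t\rho+\dive m=0,\\
&\partial_tm+\dive(\rho u\otimes u)+\nabla p(\rho)=\rho\nabla\Big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\Big)+\nu\dive\big(\VV(\rho)Du\big).
\end{aligned}
\end{equation}
Here $Du$ is the symmetric gradient and $\VV(\rho)$ is a symmetric nonnegative operator on symmetric matrices. The usual example is $\VV Du=2\mu Du+\lambda(\dive u)\,{\rm Id}$ with $\mu\ge0$ and $2\mu+d\lambda\ge0$. This is the Euler-Korteweg system if $\nu=0$ and the Navier-Stokes-Korteweg system if $0<\nu\le1$. The Planck constant is included in $K$, and $K=1/(4\rho)$ gives the quantum models.

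The pressure is $p=\rho H'-H$. We put
$$\beta(\rho)=\int_1^\rho\sqrt{K(z)}\,dz,\qquad\Theta(\rho)=1+H(\rho)+\beta(\rho)^2,$$
and assume throughout:
\begin{itemize}
\item[(H1)] $K\in C^3(0,\infty)$, $K>0$ and $|\rho K'|\le CK$.
\item[(H2)] $H\ge0$, $H\in C^3(0,\infty)$, $H$ and $p$ are continuous on $[0,\infty)$, and $|p|\le C\Theta$. Moreover, either $H(\rho)/\rho\to\infty$ as $\rho\to\infty$, or $\rho\le C(1+\beta^2)$.
\item[(H3)] $\VV$ is defined on $[0,\infty)$, is $C^2$ on $(0,\infty)$, and $|\VV|\le C\Theta$.
\end{itemize}
Constants added to $p$ play no role. Thus (H1)--(H2) cover $K=\kappa\rho^s$ and $p=\rho^\gamma$ for all $\kappa>0$, $s\in\R$ and $\gamma\ge1$. They also cover all $C^2$ modifications of these pressures on compact subsets of $(0,\infty)$, monotone or not, and the case $p=0$, $s\ge-1$.

\medskip
\noindent{\bf Earlier results.} Relative energy methods for the Euler-Korteweg system go back to Donatelli, Feireisl and Marcati \cite{DFM} and to Giesselmann, Lattanzio and Tzavaras \cite{GLT}, who use convexity assumptions on the energy. Non-monotone pressures were treated in \cite{GT} for constant $K$. Bresch, Gisclon and Lacroix-Violet \cite{BGL} used an augmented system to reach $K=\rho^s$, $-1\le s\le\gamma-2$, with viscosities tied to $K$ and to each other by the Bresch-Desjardins (BD) relation. They also showed that the viscous limit in the quantum case gives a dissipative solution.

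The widest range we know of is that of Cianfarani Carnevale and Giesselmann \cite{CG}: $-1\le s\le2\gamma-3$, $d\le3$, with the same viscosities and with non-monotone pressures. Constant capillarity with density dependent viscosity is studied in \cite{CD}. Global generalized solutions are studied in \cite{BT} for the quantum case and in \cite{ELS} for constant $K$.

\medskip
\noindent{\bf Main objectives of the paper.} Our first aim is to remove these restrictions. Theorems \ref{thEK} and \ref{thNSK} give stability and weak-strong uniqueness under (H1)--(H3) alone. They need no convexity, no relation between $K$, $p$ and $\VV$ beyond the growth bounds, no BD entropy and no augmented equation. Theorem \ref{thlim} gives global dissipative solutions and the viscous limit in the same generality.

We use the relative entropy of \cite{GLT}, which need not be positive. It becomes coercive after adding a negative Sobolev norm of the density difference, and the mass equation controls that norm. This is a G\aa rding inequality, in the spirit of the one used for elastodynamics in \cite{KS}.

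Our second aim concerns the hypothesis that the reference density is positive. One would like to allow at least quantized vortices, which are the generic zeros of a wave function. Theorem \ref{thV} shows that this is impossible. Consequently, for generic smooth wave functions, short-time uniqueness holds if and only if there is no vortex (Corollary \ref{corV}).

Non-uniqueness of solutions with bounded energy was known through changes in the number of components of $\{\rho>0\}$ \cite{MS}. For solutions with the energy inequality it was known for specially constructed initial momenta \cite{DFM}. In our result $\{\rho_0>0\}$ is connected and the data are prescribed and smooth. As in \cite{Sz,Me} for the incompressible Euler equations, we build a subsolution that draws energy from an unbounded strain. Ours comes from a magnetic Schr\"odinger equation.

We point out four limitations.
\begin{itemize}
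\item Pressures that blow up at a finite density are not covered.
\item The constants are not claimed to be uniform as the capillarity vanishes.
\item Our viscous solutions satisfy the physical energy inequality, whereas those of \cite{BGL} satisfy a BD-type inequality.
\item The reference velocity has one more derivative than in \cite{BGL}. For inviscid solutions of the augmented system used there, Proposition \ref{propaug} removes this extra derivative.
\end{itemize}

Section \ref{sdef} defines the solutions. Sections \ref{sEK} and \ref{sNSK} treat the inviscid and viscous systems, Section \ref{slim} the viscous limit, and Section \ref{sV} the vortices. The Appendix contains the coercivity estimate and the comparison with \cite{BGL}.

\section{Energy estimates and definition of weak solutions}\label{sdef}

Set
$$a(\rho)=\frac12\Big(1+\frac{\rho K'}{K}\Big),\qquad b(\rho)=\rho\sqrt K,\qquad\Gamma(\rho)=\int_1^\rho zK(z)\,dz,\qquad a(0)=b(0)=0.$$
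By (H1), $a$ is bounded. Since $db/d\beta=a+\frac12$ and $d\Gamma/d\beta=b$, the function $b$ is Lipschitz in $\beta$. Together with (H2) this gives
\begin{equation}\label{growth}
\rho+b^2+|\Gamma|+|p|\le C\Theta .
\end{equation}

A \emph{state} is a pair $(\rho,m)\in L^1(\Omega)$ such that $\rho\ge0$, $\int\rho>0$, $m=0$ a.e.\ on $\{\rho=0\}$, $\phi:=\beta(\rho)\in H^1(\Omega)$ and
$$E(\rho,m)=\iO\tfrac12\rho|u|^2+H(\rho)+\tfrac12|\nabla\phi|^2<\infty .$$
Here $u=m/\rho$, with $u=0$ on the vacuum. Note that $\nabla\phi=0$ a.e.\ on the vacuum. Let $\mathcal S_N$ be the set of states with $N^{-1}\le\int\rho\le N$ and $E\le N$.

\begin{lem}\label{lemS}
On $\mathcal S_N$, the quantities $\|\phi\|_{H^1}$ and $\int\Theta(\rho)$ are bounded, the densities are relatively compact in $L^1$, and the momenta are equi-integrable.
\end{lem}

\begin{proof}
We have $\rho\le2N/|\Omega|$ on at least half of $\Omega$. By Poincar\'e's inequality, $\phi_+$ is bounded in $H^1$, hence in $L^q$ for some $q>2$. Either alternative in (H2) now makes the densities equi-integrable. The same follows for the momenta by the Cauchy-Schwarz inequality.

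Equi-integrability gives $\rho\ge1/(2N|\Omega|)$ on a set of measure bounded below, so $\phi_-$ is also bounded in $H^1$. Compactness follows from the theorems of Rellich and Vitali.
\end{proof}

For a vector field $\varphi$ put
\begin{align*}
\cP(\rho)[\varphi]&=\iO\nabla\phi\otimes\nabla\phi:\nabla\varphi+\big(p(\rho)+a(\rho)|\nabla\phi|^2\big)\dive\varphi+b(\rho)\nabla\phi\cdot\nabla\dive\varphi,\\
\cQ(\rho,m)[\varphi]&=\iO\rho u\otimes u:\nabla\varphi+\cP(\rho)[\varphi].
\end{align*}
The pressure and capillary terms in \eqref{sys} combine into $\rho\nabla G(\rho)$, where $G(\rho)=H'(\rho)-\beta'(\rho)\Delta\beta(\rho)$. For regular positive $\rho$, integration by parts gives
\begin{equation}\label{PG}
\cP(\rho)[\varphi]=\iO G(\rho)\dive(\rho\varphi).
\end{equation}

\begin{defi}\label{def}
Let $(\rho,m)(t)$, $0\le t\le T$, be states depending weakly continuously on $t$ in $L^1$, with initial energy $E_0$. If $\nu>0$, let $\TT\in L^2((0,T)\times\Omega)$ be a symmetric tensor such that
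\begin{equation}\label{compat}
\int_0^T\!\!\iO\chi(\rho)\VV(\rho)^{1/2}\TT:\Psi=-\int_0^T\!\!\iO u\cdot\dive\big(\chi(\rho)\VV(\rho)\Psi\big)
\end{equation}
for all $\chi\in C_c^\infty(0,\infty)$ and all smooth symmetric $\Psi$. Assume that the mass equation holds in distributions and that, for all $t$,
$$\ee(t):=E_0-E(\rho,m)(t)-\nu\iQ|\TT|^2\ge0 .$$
For smooth $\varphi$ set
$$\cM_t(\varphi)=\Big[\iO m\cdot\varphi\Big]_0^t-\iQ\big(m\cdot\partial_t\varphi-\nu\VV(\rho)^{1/2}\TT:D\varphi\big)-\int_0^t\cQ(\rho,m)[\varphi].$$
We call $(\rho,m)$ a \emph{weak solution} if $\cM_t(\varphi)=0$ for all $t$ and $\varphi$. We call it a \emph{dissipative solution} if there is $C_0$ such that, for all $t$ and $\varphi$,
\begin{equation}\label{diss}
|\cM_t(\varphi)|\le C_0\int_0^t\|\nabla\varphi\|_\infty\,\ee .
\end{equation}
\end{defi}

Condition \eqref{compat} says that $\TT=\VV(\rho)^{1/2}Du$ away from the vacuum, as in \cite{LV}. Condition \eqref{diss} is modelled on the energy-variational formulation of \cite{ELS}. Weak solutions are dissipative. By mollification, Lipschitz test functions are allowed in the mass equation. Lipschitz $\varphi\in L^\infty(0,T;W^{2,\infty})$ are allowed in \eqref{diss}, and $\Psi\in L^\infty(0,T;W^{1,\infty})$ in \eqref{compat}.

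\section{The Euler-Korteweg system: relative entropy and weak-strong uniqueness}\label{sEK}

\subsection{Relative entropy identity}

A \emph{reference pair} is a pair $(r,U)$ with
$$r,U\in L^\infty(0,T;W^{3,\infty}),\qquad\partial_tU\in L^\infty,\qquad0<r_*\le r\le r^*,\qquad\partial_tr+\dive(rU)=0 .$$
We write
$$\Phi=\beta(r),\qquad\delta=\phi-\Phi,\qquad f=\partial_tU+U\cdot\nabla U+\nabla G(r),$$
and $g(\rho|r)=g(\rho)-g(r)-g'(r)(\rho-r)$ for any function $g$. The relative entropy is
\begin{align}
\cE&=\iO\tfrac12\rho|u-U|^2+\tfrac12|\nabla\delta|^2+H(\rho|r)-\Delta\Phi\,\beta(\rho|r)\label{E1}\\
&=E(\rho,m)-\iO m\cdot U+\iO\rho\big(\tfrac12|U|^2-G(r)\big)+\iO rG(r)-E(r,0).\label{E2}
\end{align}

Let $I=[r_*/2,2r^*]$. Put $\omega=(\rho-r)^2$ where $\rho\in I$, and $\omega=\Theta(\rho)$ elsewhere. We measure the distance to the reference pair by
$$\cD=\iO\rho|u-U|^2+|\nabla\delta|^2+\omega .$$
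By Taylor's formula and \eqref{growth},
\begin{equation}\label{om}
\delta^2+(\sqrt\rho-\sqrt r)^2+(a(\rho)-a(r))^2+|g(\rho|r)|\le C\omega\qquad\text{for }g=H,\,p,\,\beta,\,a,\,\Gamma .
\end{equation}
In particular $\cD$ controls $\|\delta\|_{H^1}^2$ and $\|\rho-r\|_{L^1}^2$.

In this section and the next, constants depend on the constitutive laws, $T$, $C_0$, the bounds on the reference pair, and a number $N$ such that the initial state lies in $\mathcal S_N$. They do not depend on $\nu$.

The next identity is the one behind \cite{GLT}, written in the variable $\beta(\rho)$ so that every term is controlled by the energy.

\begin{prop}\label{propid}
For $0\le\nu\le1$, every dissipative solution and every reference pair satisfy
\begin{equation}\label{id}
\begin{aligned}
[\cE]_0^t+\ee(t)={}&-\cM_t(U)-\iQ\rho(u-U)\otimes(u-U):\nabla U-\int_0^t\cP(\rho|r)\\
&-\iQ\rho(u-U)\cdot f+\nu\iQ\big(\VV(\rho)^{1/2}\TT:DU-|\TT|^2\big),
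\end{aligned}
\end{equation}
where, with $Q(\rho)=DU+a(\rho)(\dive U)\,{\rm Id}$,
\begin{align*}
\cP(\rho|r)=\iO\;&Q(\rho)\nabla\delta\cdot\nabla\delta+2(a(\rho)-a(r))(\dive U)\nabla\Phi\cdot\nabla\delta-2\dive(Q(r)\nabla\Phi)\,\beta(\rho|r)\\
&+\big(p(\rho|r)+|\nabla\Phi|^2a(\rho|r)\big)\dive U-\Gamma(\rho|r)\,\Delta\dive U .
\end{align*}
In particular $|\cP(\rho|r)|\le C\cD$.
\end{prop}

\begin{proof}
Write $G=G(r)$; this function is Lipschitz in $(t,x)$. In \eqref{E2} use the definition of $\cM_t(U)$, the mass equation tested with $\frac12|U|^2-G$, and
$$\frac d{dt}\Big(\iO rG-E(r,0)\Big)=\iO r\,\partial_tG .$$
By \eqref{PG}, $\cP(r)[U]=-\int rU\cdot\nabla G$. We therefore obtain \eqref{id} with $\cP(\rho|r)$ replaced by
\begin{equation}\label{rem}
\cP(\rho)[U]-\cP(r)[U]+\iO(\rho-r)(\partial_tG+U\cdot\nabla G).
\end{equation}

Next, $\cP(\rho)[U]=\int Q(\rho)\nabla\phi\cdot\nabla\phi+p(\rho)\dive U-\Gamma(\rho)\Delta\dive U$. Insert $\phi=\Phi+\delta$ and integrate the term $2Q(r)\nabla\Phi\cdot\nabla\delta$ by parts. This gives
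$$\cP(\rho)[U]-\cP(r)[U]=\cP(\rho|r)+\iO(\rho-r)\,\ell,$$
where
$$\ell=-2\beta'(r)\dive(Q(r)\nabla\Phi)+\big(p'(r)+a'(r)|\nabla\Phi|^2\big)\dive U-\Gamma'(r)\Delta\dive U.$$

To identify $\ell$, take $\rho=r+\theta h$ with $h$ smooth and differentiate at $\theta=0$. The linearization
$$G'(r)h=H''(r)h-\beta''(r)\Delta\Phi\,h-\beta'(r)\Delta(\beta'(r)h)$$
is a symmetric operator. Hence \eqref{PG} and $\dive(rU)=-\partial_tr$ give
$$\iO h\ell=-\iO G'(r)h\;\partial_tr+\iO G\dive(hU)=-\iO h(\partial_tG+U\cdot\nabla G).$$
So \eqref{rem} equals $\cP(\rho|r)$. The final bound follows from \eqref{om}.
\end{proof}

\subsection{Stability and weak-strong uniqueness}

Fix $k>d/2+1$. Lemma \ref{lemG} of the Appendix shows that
\begin{equation}\label{garding}
c\,\cD-C\|\rho-r\|_{H^{-k}}^2\le\cE\le C\cD .
\end{equation}

\begin{theorem}\label{thEK}
Let $\nu=0$ and assume {\rm(H1)--(H2)}. Every dissipative solution and every reference pair satisfy
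$$\cD(t)+\ee(t)\le C\Big(\cD(0)+\iQ\rho|f|^2\Big),\qquad0\le t\le T.$$
In particular, if $(r,U)$ solves the Euler-Korteweg system, then $(r,rU)$ is the only dissipative solution, and the only weak solution, with its initial data.
\end{theorem}

\begin{proof}
Since $m-rU=\rho(u-U)+(\rho-r)U$, we have $\|m-rU\|_{L^1}^2\le C\cD$. The two mass equations and the embedding $L^1\subset H^{1-k}$ give
$$\|(\rho-r)(t)\|_{H^{-k}}^2\le C\cD(0)+C\int_0^t\cD .$$
Proposition \ref{propid} and \eqref{diss} give
$$\cE(t)+\ee(t)\le C\cD(0)+C\int_0^t(\cD+\ee)+\iQ\rho|f|^2 .$$
Combine these with \eqref{garding} and apply Gronwall's lemma.
\end{proof}

\section{The Navier-Stokes-Korteweg system: relative entropy and weak-strong uniqueness}\label{sNSK}

We localize the viscous terms in the range of the density. This avoids both Korn's inequality and the BD entropy. Put $\TT'=\TT-\VV(\rho)^{1/2}DU$.

\begin{lem}\label{lemvisc}
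For $\nu>0$,
$$\iQ\Big(\VV(\rho)^{1/2}\TT:DU-|\TT|^2-\frac\rho r(u-U)\cdot\dive(\VV(r)DU)\Big)\le-\frac12\iQ|\TT'|^2+C\int_0^t\cD .$$
\end{lem}

\begin{proof}
The first two terms of the integrand equal $-|\TT'|^2-\VV(\rho)^{1/2}\TT':DU$. Choose $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ near $I$. By (H3),
$$\big|(1-\chi(\rho))\VV(\rho)^{1/2}\TT':DU\big|\le\tfrac12|\TT'|^2+C\omega .$$

For the part containing $\chi(\rho)$, use \eqref{compat} with $\Psi=1_{(0,t)}DU$, and the same identity for $U$ in place of $u$. What remains is $\iint\sqrt\rho\,(u-U)\cdot J$, where
$$J=\rho^{-1/2}\dive\big(\chi(\rho)\VV(\rho)DU\big)-\sqrt\rho\,r^{-1}\dive\big(\VV(r)DU\big).$$
Where $\rho\in I$, we have $\nabla\rho=K(\rho)^{-1/2}\nabla\phi$, and $J$ vanishes if $(\rho,\nabla\phi)=(r,\nabla\Phi)$. Hence $|J|\le C(|\nabla\delta|+|\rho-r|)$ there. Elsewhere $|J|\le C(1+|\nabla\delta|+\sqrt\rho)$. In both cases $|J|^2\le C(|\nabla\delta|^2+\omega)$, which proves the lemma.
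\end{proof}

\begin{theorem}\label{thNSK}
Let $0<\nu\le1$ and assume {\rm(H1)--(H3)}. Put $f_\nu=f-\nu r^{-1}\dive(\VV(r)DU)$. Every dissipative solution and every reference pair satisfy
$$\cD(t)+\ee(t)+\nu\iQ|\TT'|^2\le C\Big(\cD(0)+\iQ\rho|f_\nu|^2\Big),$$
with $C$ independent of $\nu$. In particular, if $(r,U)$ solves the Navier-Stokes-Korteweg system, then $(r,rU)$ is the only dissipative solution with its initial data.
\end{theorem}

\begin{proof}
Insert Lemma \ref{lemvisc} in \eqref{id} and repeat the proof of Theorem \ref{thEK}.
\end{proof}

\section{From the Navier-Stokes-Korteweg to the Euler-Korteweg system: the viscous limit}\label{slim}

\begin{theorem}\label{thlim}
Assume {\rm(H1)--(H3)}. Let $(\rho_0,m_0)$ be a state and let $T>0$.
\begin{itemize}
\item[(i)] The Euler-Korteweg system has a dissipative solution on $[0,T]$ with these data.
\item[(ii)] Suppose $(\rho^\nu,m^\nu)$ are weak solutions of the Navier-Stokes-Korteweg system with these data, and $\nu\to0$. Along a subsequence, for every $t$, $\rho^\nu(t)$ converges strongly and $m^\nu(t)$ weakly in $L^1$. The limit is a dissipative solution of the Euler-Korteweg system.
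\item[(iii)] If in addition a reference pair $(r,U)$ solves the Euler-Korteweg system with these data, then
$$\sup_{[0,T]}\Big(\|\sqrt{\rho^\nu}(u^\nu-U)\|_{L^2}+\|\beta(\rho^\nu)-\beta(r)\|_{H^1}\Big)\le C\nu .$$
This rate is optimal.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Lower semicontinuity.} Consider states in $\mathcal S_N$ with $\rho_n\to\rho$ and $m_n\rightharpoonup m$ in $L^1$. Then $\phi_n\to\phi$ weakly in $H^1$ and strongly in $L^2$. We claim that, for $C_0$ depending only on $d$, $K$ and $H$, the functionals
\begin{equation}\label{lsc}
E\qquad\text{and}\qquad C_0\|\nabla\varphi\|_\infty E\pm\cQ[\varphi]
\end{equation}
are lower semicontinuous along the sequence. For $C_0$ large, the terms behave as follows.
\begin{itemize}
\item The kinetic part is a nonnegative quadratic form in $m$ divided by $\rho$. It is convex in $(\rho,m)$.
\item The part quadratic in $\nabla\phi_n$ is a nonnegative form whose coefficients converge boundedly a.e.\ on $\{\rho>0\}$, along a subsequence. Its integral over $\{\rho=0\}$ can be dropped, since $\nabla\phi=0$ there.
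\item The part containing $H$ and $p$ is bounded below by $-C(1+\phi_n^2)$, so Fatou's lemma applies.
\item The remaining term converges, because $b(\rho_n)\to b(\rho)$ in $L^2$.
\end{itemize}

\emph{Passage to the limit.} Let $X_j$ be the space of trigonometric polynomial vector fields of degree at most $j$. Suppose that $(\rho_n,m_n)$ satisfy the mass equation, that their initial data tend to $(\rho_0,m_0)$ in $L^1$, and that $\sup_tE(\rho_n,m_n)\le E_0+o(1)$. Suppose also that their inviscid defects $\cM^n_t(\varphi)$ tend to $0$ uniformly in $t$, for every $j$ and every $\varphi\in C^1([0,T];X_j)$.

Lemma \ref{lemS} and the Arzel\`a-Ascoli argument give a subsequence converging as in (ii) to a weakly continuous family of states. This family satisfies the mass equation and $E\le E_0$. By \eqref{lsc} and Fatou's lemma in time,
$$\pm\cM_t(\varphi)=\lim_n\int_0^t\pm\big(\cQ(\rho_n,m_n)-\cQ(\rho,m)\big)[\varphi]\le C_0\int_0^t\|\nabla\varphi\|_\infty\,\big(E_0-E(\rho,m)\big).$$
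By density this is \eqref{diss}.

\emph{Proof of {\rm(ii)}.} We have $\nu\iint|\TT|^2\le E_0$, and $\int|\VV(\rho^\nu)|\le C$ by Lemma \ref{lemS}. So the viscous term in $\cM_t(\varphi)$ is $O(\sqrt\nu)$, and the previous step applies.

\emph{Proof of {\rm(i)}.} We first approximate the data. Truncate $\rho_0$ to $[1/n,L_n]$, where $L_n\ge n$ and $H(L_n)\le1+\inf_{[n,\infty)}H$. The energy of the truncated density converges by dominated convergence. Then mollify $\beta$ of the truncation, and approximate $u_0$ in $L^2(\rho_0\,dx)$ by trigonometric polynomials. A diagonal choice gives positive $\rho_0^n\in C^4$ and $u_0^n\in X_n$ whose density, momentum and energy converge to those of the data.

Seek $u_n(t)\in X_n$ such that $\rho_n$ solves the mass equation and the momentum equation holds for test fields in $X_n$. The map $u_n\mapsto\rho_n$ is locally Lipschitz from $C([0,\tau];X_n)$ to $C([0,\tau];C^1)$, and the form $\int\rho_n|\varphi|^2$ is positive definite on $X_n$. A contraction argument therefore gives a local solution. Testing with $u_n$ and using \eqref{PG} shows that $E$ is conserved.

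A nonzero element of $X_n$ vanishes only on a null set. The compactness in Lemma \ref{lemS} then gives $\int\rho_n|\varphi|^2\ge c_n\|\varphi\|_{L^2}^2$ on $X_n$, uniformly in time. Hence $u_n$ stays bounded in $X_n$, $\rho_n$ stays regular and positive, and the solution is global. Now pass to the limit as above.

\emph{Proof of {\rm(iii)}.} Apply Theorem \ref{thNSK} with $f=0$, so that $|f_\nu|\le C\nu$. For optimality, take $d\ge2$ and an isotropic viscosity with $\mu(1)>0$. Then $\rho^\nu=1$, $u^\nu=e^{-\nu\mu(1)t}(\sin x_2,0,\dots,0)$ is a solution for every $\nu\ge0$. Its distance to the inviscid one is of exact order $\nu$.
\end{proof}

\section{The quantum Euler system: non-uniqueness at a vortex}\label{sV}

In this section $d\in\{2,3\}$, $\nu=0$, $K=1/(4\rho)$ and $H\in C^\infty[0,\infty)$. The Gross-Pitaevskii case $p=\rho^2$ is an example. Given $\psi_0\in C^\infty(\Omega;\mathbb C)$, let $\psi$ be the local smooth solution of
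$$i\partial_t\psi=-\tfrac12\Delta\psi+H'(|\psi|^2)\psi .$$
Then $r=|\psi|^2$ and $rU={\rm Im}(\bar\psi\nabla\psi)$ form a weak solution that conserves the energy \cite{AM}. We call its initial state the data associated with $\psi_0$.

\begin{theorem}\label{thV}
Suppose that $\psi_0$ vanishes somewhere and has $0$ as a regular value. For every sufficiently small $T>0$, the quantum Euler system has infinitely many weak solutions on $[0,T]$ with the data associated with $\psi_0$. They satisfy $\rho\in C^1$, $\sqrt\rho\,u\in L^\infty$ and $E(t)=E_0$ for a.e.\ $t$.
\end{theorem}

We use the following convex integration result of Chen, Vasseur and Yu \cite[Sections 1.3 and 3]{CVY}, which builds on \cite{DS}.

\begin{lem}[\cite{CVY}]\label{lemCI}
Let $P\subset\R\times\R^d$ be an open cube. Let $\rho>0$, a vector field $\bar m$ and a symmetric matrix field $\bar R>0$ be continuous on $\overline P$. There are infinitely many bounded vector fields $w$, each with a bounded traceless symmetric field $S$, such that $(w,S)$ vanishes outside $P$,
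$$\dive w=0,\qquad\partial_tw+\dive S=0\qquad\text{in }\R\times\R^d,$$
and
$$\frac{(\bar m+w)\otimes(\bar m+w)}\rho=\frac{\bar m\otimes\bar m}\rho+\bar R+S\qquad\text{a.e.\ in }P .$$
\end{lem}

We must construct a positive Reynolds stress that starts from zero and costs no energy. A stress of total trace $\eta$ holds the energy $\eta/2$. If it is aligned with a compressive strain of size $\Lambda$, it draws energy from the flow at the rate $\Lambda\eta$. So $\eta$ may grow at any rate below $2\Lambda$. The velocity perturbation left behind grows at rate at most $\Lambda$, and can later be erased at negligible cost. At distance $t$ from the vortex, $\Lambda$ is of order $t^{-2}$, which allows $\eta(0)=0$.

\begin{proof}[Proof of Theorem \ref{thV}]
We decrease $T$ finitely many times.

\smallskip
\emph{Step 1: the strain near the vortex.} Let $\psi_0(x_0)=0$. The real-linear map $L=\nabla\psi_0(x_0):\R^d\to\mathbb C$ is onto. Choose $c_0\in\R^d$ with $Lc_0=-\partial_t\psi(0,x_0)$ and put $y=x-x_0-tc_0$. Write $y=y'+y''$ with $y'\perp\ker L$ and $y''\in\ker L$. By Taylor's formula,
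\begin{equation}\label{blow}
t^{-1}\psi(t,x_0+tc_0+tz)=Lz+O(t)
\end{equation}
in every $C^j$ norm, on bounded sets of $z$.

The field $U_0(y)=\nabla\arg(Ly)$ is smooth and nonzero for $y'\ne0$. It depends only on $y'$, is homogeneous of degree $-1$, and is orthogonal to $y'$ and to $\ker L$. The symmetric matrix $\nabla U_0$ satisfies $(\nabla U_0)y'=-U_0\neq0$ and $y'\cdot(\nabla U_0)y'=0$, so it is indefinite. Therefore
$$\sigma=\max\{-e\cdot\nabla U_0(z)e:\ |e|=|z'|=1,\ z''=0\}>0 .$$
Let $(e,z_*)$ attain this maximum.

For small $\epsilon>0$ let $\cN_t=\{x:\ \big||y'|-t\big|<2\epsilon t,\ |y''|<2\epsilon t\}$. By \eqref{blow}, on $\cN_t$ we have
\begin{equation}\label{near}
r\ge ct^2,\quad U=U_0(y)+O(1),\quad\nabla U=\nabla U_0(y)+O(t^{-1}),\quad|\nabla^jU|\le C_jt^{-j-1}.
\end{equation}
Fix $\epsilon$, and then $T$, so small that for $0<t\le T$
\begin{equation}\label{strain}
-\nabla U\le\tfrac54\sigma t^{-2}\,{\rm Id}\ \text{ on }\cN_t,\qquad e\cdot\nabla U\,e\le-\tfrac9{10}\sigma t^{-2}\ \text{ if }|y-tz_*|\le\epsilon t .
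\end{equation}

Take $g\in C_c^\infty(B(z_*,\epsilon))$ with $g\ge0$ and $\int g=1$. Set
$$\eta(t)=\exp\Big(-\frac{3\sigma}{2t}\Big),\qquad R=\eta(t)\,t^{-d}g(y/t)\,e\otimes e,\qquad F=-\dive R .$$
Since $\eta'=\frac32\sigma t^{-2}\eta$, we obtain
\begin{equation}\label{gain}
\iO\tr R=\eta,\qquad\iO U\cdot F=\iO R:\nabla U\le-\tfrac35\eta' .
\end{equation}

\smallskip
\emph{Step 2: a vector potential that produces the force $F$.} Put
$$\mathcal LA=\partial_tA+U\cdot\nabla A+{}^t\nabla U\,A .$$
For $0<s\le t\le\min(T,s+2s^{3/2})$, let $A_s(t)$ solve $\mathcal LA_s=0$ with $A_s(s)=F(s)/r(s)$.

Along a trajectory of $U$ in $\cN_t$, both $|y'|$ and $y''$ have bounded time derivative. This follows from \eqref{near} and the orthogonality properties of $U_0$. So trajectories that start in the support of $R(s)$ change $|y'|$ and $y''$ by $O(s^{3/2})$, and remain in $\cN_t$. Thus $A_s(t)$ is well defined, smooth and supported in $\cN_t$.

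The first inequality in \eqref{strain}, applied along trajectories, gives
\begin{equation}\label{As}
|A_s(t)|\le Cs^{-d-3}\eta(s)\,e^{\frac54\sigma(\frac1s-\frac1t)}=Cs^{-d-3}\eta(t)\,e^{-\frac14\sigma(\frac1s-\frac1t)} .
\end{equation}
Differentiating the equation and using \eqref{near}, we see that $\sum_{i\le j}s^i\|\nabla^iA_s\|_\infty$ grows at rate at most $C_js^{-2}$. Hence
\begin{equation}\label{Asj}
\|A_s(t)\|_{C^j}\le C_js^{-d-3-j}e^{C_j/\sqrt s}\,\eta(s).
\end{equation}

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$A(t)=\int_0^t\chi\Big(\frac{t-s}{s^{3/2}}\Big)A_s(t)\,ds,\qquad W(t)=\int_0^ts^{-3/2}\chi'\Big(\frac{t-s}{s^{3/2}}\Big)A_s(t)\,ds .$$
Then $\mathcal LA=F/r+W$. Only $s\ge t/2$ contributes to these integrals. In the second one we also have $t-s\ge s^{3/2}$, so that $\frac1s-\frac1t\ge\frac12t^{-1/2}$. By \eqref{As},
$$\|W(t)\|_\infty\le Ct\,\eta(t).$$

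Put
$$A^0=-U\cdot A,\qquad\mathsf E=\partial_tA-\nabla A^0,\qquad\mathsf B_{jl}=\partial_lA_j-\partial_jA_l .$$
These fields are supported in $\cN_t$, and $\mathsf E+\mathsf BU=\mathcal LA$. Therefore
\begin{equation}\label{lor}
r\mathsf E+\mathsf B(rU)=F+rW .
\end{equation}
Powers of $1/t$ and the factors $e^{C/\sqrt t}$ are negligible against any negative power of $\eta$. So \eqref{Asj} and the equation for $A$ show that $A$, $\partial_tA$, $A^0$, $\mathsf E$ and $\mathsf B$ are $O(\eta^{3/4})$ in every $C^j(\Omega)$. We extend them by zero to $t=0$.

\smallskip
\emph{Step 3: the magnetic Schr\"odinger equation.} With $\nabla_A=\nabla+iA$, solve
$$i\partial_t\tilde\psi=-\tfrac12\nabla_A^2\tilde\psi+\big(H'(|\tilde\psi|^2)+A^0\big)\tilde\psi,\qquad\tilde\psi(0)=\psi_0 .$$
The only new first-order term is a real transport term, so the usual $H^5$ energy method applies. It gives a solution on $[0,T]$ with
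$$\|(\tilde\psi-\psi)(t)\|_{H^5}\le C\int_0^t\eta^{3/4}\le C\eta(t)^{3/4}.$$
For $T$ small, $0$ is a regular value of each $\tilde\psi(t)$. Its zero set therefore has measure zero.

Put $\tilde\rho=|\tilde\psi|^2$ and $\tilde m={\rm Im}(\overline{\tilde\psi}\,\nabla_A\tilde\psi)$. The local conservation laws are $\partial_t\tilde\rho+\dive\tilde m=0$ and
$$\partial_t\tilde m+\dive{\rm Re}\big(\nabla_A\tilde\psi\otimes\overline{\nabla_A\tilde\psi}\big)+\nabla p(\tilde\rho)-\tfrac14\nabla\Delta\tilde\rho=\tilde\rho\,\mathsf E+\mathsf B\tilde m .$$
Off the zero set, the tensor under the divergence equals $\tilde m\otimes\tilde m/\tilde\rho+\nabla\sqrt{\tilde\rho}\otimes\nabla\sqrt{\tilde\rho}$. So $(\tilde\rho,\tilde m)$ solves the quantum Euler system with an external force. By \eqref{lor}, this force is $F+F_1$, where
$$F_1=rW+(\tilde\rho-r)\mathsf E+\mathsf B(\tilde m-rU),\qquad\|F_1\|_\infty\le C(t\eta+\eta^{3/2})\le Ct\eta .$$

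Since $U\cdot\mathsf BU=0$, the energy balance reads
$$\frac d{dt}E(\tilde\rho,\tilde m)=\iO\tilde m\cdot\mathsf E=\iO U\cdot(F+rW)+O(\eta^{3/2}).$$
The field $rU$ is bounded, so \eqref{gain} gives
$$E(\tilde\rho,\tilde m)(t)\le E_0-\tfrac35\eta(t)+Ct\eta(t).$$

\smallskip
\emph{Step 4: the subsolution.} We remove the mean of $F_1$ by passing to an accelerated frame. Define $\xi$ by
$$\xi''=-\frac{\int F_1}{\int|\psi_0|^2},\qquad\xi(0)=\xi'(0)=0 .$$
Then $F_2=F_1+\tilde\rho\,\xi''$ has mean zero, and $\|F_2\|_\infty+|\xi'|\le Ct\eta$. With $h=\Delta^{-1}F_2$, put
$$R_1=(\dive h)\,{\rm Id}-\nabla h-{}^t\nabla h .$$
This tensor is continuous and symmetric, $\dive R_1=-F_2$, and $\|R_1\|_\infty\le Ct\eta$.

Set
$$(\rho,\bar m)(t,x)=(\tilde\rho,\tilde m+\tilde\rho\,\xi')(t,x-\xi(t)),\qquad\bar R(t,x)=(R+R_1)(t,x-\xi(t))+\theta(t)\,{\rm Id},$$
where the continuous function $\theta$ is determined by
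\begin{equation}\label{bal}
E(\rho,\bar m)(t)+\tfrac12\iO\tr\bar R(t)=E_0 .
\end{equation}
The pair $(\rho,\bar m)$ has the prescribed initial data. It solves the quantum Euler system with the additional force $-\dive\bar R$.

The change of frame changes the energy by $O(t\eta)$. Hence
$$\tfrac d2|\Omega|\,\theta\ge\big(\tfrac35-\tfrac12-Ct\big)\eta .$$
For $T$ small, $\theta$ dominates $R_1$. Since $R\ge0$, the bounded tensor $\bar R$ is positive definite on $(0,T]\times\Omega$.

\smallskip
\emph{Step 5: convex integration.} The open set $\{0<t<T,\ \rho>0\}$ has full measure. Up to a null set, it is a countable disjoint union of open cubes whose closures it contains. Apply Lemma \ref{lemCI} on each cube, let $(w,S)$ be the sum of the resulting pairs, and put $m=\bar m+w$. Taking traces gives
$$|m|^2/\rho=|\bar m|^2/\rho+\tr\bar R\qquad\text{a.e.}$$
The right-hand side is bounded. So $w$ and $S$ are bounded, and they satisfy the linear system of Lemma \ref{lemCI} on $\R\times\Omega$. It follows that $w$ has a representative that is weakly continuous in time, with $w(0)=0$.

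Moreover,
$$\partial_tm+\dive\frac{m\otimes m}\rho=\partial_t\bar m+\dive\Big(\frac{\bar m\otimes\bar m}\rho+\bar R\Big).$$
Thus $(\rho,m)$ satisfies the mass and momentum equations with the prescribed data. By \eqref{bal}, $E(t)=E_0$ for a.e.\ $t$. By lower semicontinuity, $E(t)\le E_0$ for every $t$. There are infinitely many choices of $w$.
\end{proof}

\begin{cor}\label{corV}
\begin{itemize}
\item[(i)] Let $0$ be a regular value of $\psi_0$, which is an open and dense condition in $C^\infty(\Omega;\mathbb C)$. The associated data have a unique weak solution on some time interval if and only if $\psi_0$ has no zero.
\item[(ii)] There are $T>0$ and a nonempty open set of smooth, nowhere vanishing $\psi_0$ whose associated data have infinitely many energy-conserving weak solutions on $[0,T]$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Theorems \ref{thEK} and \ref{thV}.

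For (ii), take $\psi_0=\kappa(1+2i\cos x_1+2i\cos2x_2)$, which has no zero. As $\kappa\to0$, the function $\kappa^{-1}e^{iH'(0)t}\psi$ converges in $C([0,4];H^5)$ to the free solution
$$1+2ie^{-it/2}\cos x_1+2ie^{-2it}\cos2x_2 .$$
At $t=\pi$ this equals $1+2\cos x_1+2i\cos2x_2$, which vanishes somewhere and has $0$ as a regular value. Both properties are stable in $C^1$. They therefore hold for $\psi(\pi)$ when $\kappa$ is small, and for all nearby data.

Follow $\psi$ up to time $\pi$ and then apply Theorem \ref{thV}. The constants in its proof, with $x_0$, $e$ and $z_*$ chosen for each datum, are uniform for data near $\psi_0$. So one time $T>\pi$ serves for a whole neighbourhood.
\end{proof}

\section{Appendix}

\subsection{A technical lemma on modulated quantities}

\begin{lem}\label{lemG}
Inequality \eqref{garding} holds for all states in $\mathcal S_N$, with constants uniform in time.
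\end{lem}

\begin{proof}
The upper bound follows from \eqref{E1} and \eqref{om}. For the lower bound, we first note that for every $C_1$ there are $c,C>0$ such that, pointwise,
\begin{equation}\label{pt}
H(\rho|r)-C_1|\beta(\rho|r)|-C_1(\sqrt\rho-\sqrt r)^2\ge c\,\omega-C\delta^2 .
\end{equation}
If $\rho\in I$, all terms are $O(\delta^2)$. If $\rho\notin I$, then $1+\beta(\rho)^2\le C\delta^2$. In that case the left side is at least $\frac12H(\rho)-C(1+\beta(\rho)^2)$, under either alternative of (H2). This proves \eqref{pt}.

Thus $\cE\ge c\cD-C\|\delta\|_{L^2}^2$. It remains to show that, for every $\epsilon>0$,
\begin{equation}\label{ehr}
\|\delta\|_{L^2}^2\le\epsilon\,\cD+C_\epsilon\|\rho-r\|_{H^{-k}}^2 .
\end{equation}

Let $O_L=\{\rho>L\}\cup\{|\delta|>L\}$. By Lemma \ref{lemS}, $|O_L|\le C/L$. We claim that
\begin{equation}\label{tail}
\int_{O_L}(1+\rho+\delta^2)\le\varepsilon_L\cD,
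\end{equation}
where $\varepsilon_L\to0$ as $L\to\infty$, uniformly on $\mathcal S_N$. For $\delta^2$ this follows from the H\"older and Sobolev inequalities, since $\|\delta\|_{H^1}^2\le C\cD$. Under the second alternative of (H2), $1+\rho\le C\delta^2$ on $O_L$ for large $L$. Under the first, $1+\rho\le o(1)\,\omega$ on $\{\rho>L\}$, and $1+\rho\le2\delta^2/L$ on the rest of $O_L$. This proves \eqref{tail}.

Let $\bar\rho$ be the truncation of $\rho$ to $I$, and put $g=\bar\rho-r$. Then
$$|g|\le C,\qquad g^2\le(\rho-r)g,\qquad g^2+|\nabla g|^2\le C(|\nabla\delta|^2+\omega).$$
Outside $O_L$ we also have $|\delta|+|\rho-r|\le C_L|g|$.

Let $g_h$ be a mollification of $g$ at scale $h$, so that $\|g-g_h\|_{L^2}\le Ch\sqrt{\cD}$. Splitting the last integral below between $O_L$ and its complement, we get
$$\|g\|_{L^2}^2\le\iO(\rho-r)g_h+\iO(\rho-r)(g-g_h)\le C_h\|\rho-r\|_{H^{-k}}\sqrt{\cD}+(C_Lh+C\varepsilon_L)\cD .$$
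Choose $L$ large and then $h$ small. This proves \eqref{ehr} with $g$ in place of $\delta$, for every $\epsilon$. Finally, \eqref{tail} gives $\|\delta\|_{L^2}^2\le C_L\|g\|_{L^2}^2+\varepsilon_L\cD$ for every large $L$, and \eqref{ehr} follows.
\end{proof}

\subsection{Comparison with the relative entropy of \cite{BGL}}

Put $q(\rho)=\sqrt{\rho K(\rho)}$ and $V=\nabla\Phi/\sqrt r$. Put $v=\nabla\phi/\sqrt\rho$, with $v=0$ on the vacuum. The solutions of \cite{BGL} satisfy an additional equation for $\rho v$, whose weak form is
\begin{equation}\label{aug}
\Big[\iO\rho v\cdot Y\Big]_0^t=\iQ\rho\big(v\cdot\partial_tY-q(\rho)\,u\cdot\nabla\dive Y-a(\rho)\,u\cdot v\,\dive Y\big).
\end{equation}

\begin{prop}\label{propaug}
For dissipative solutions that satisfy \eqref{aug}, Theorem \ref{thEK} holds with $U\in L^\infty(0,T;W^{2,\infty})$ in place of $U\in L^\infty(0,T;W^{3,\infty})$.
\end{prop}

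\begin{proof}
Put $y=u-U$ and $z=v-V$. We use the functional of \cite{BGL},
$$\cE^a=\iO\tfrac12\rho|y|^2+\tfrac12\rho|z|^2+H(\rho|r),$$
and their computation, which we recall for general $K$. The reference pair satisfies
$$G(r)=H'(r)-q(r)\dive V-\tfrac12|V|^2,\quad\nabla q(r)=a(r)V,\quad\partial_tV=-\nabla\big(U\cdot V+q(r)\dive U\big).$$
Test the momentum equation with $U$, equation \eqref{aug} with $V$, and the mass equation with $\frac12|U|^2+\frac12|V|^2-H'(r)$. Collecting terms,
$$[\cE^a]_0^t+\ee(t)=-\cM_t(U)-\iQ\big(\rho y\cdot f+p(\rho|r)\dive U+\rho\,\Xi_1+\rho\,\Xi_2\big),$$
where, with $X=V\dive U-U\dive V$,
\begin{align*}
\Xi_1={}&(y\otimes y+z\otimes z):\nabla U+(q(\rho)-q(r))(z\cdot\nabla\dive U-y\cdot\nabla\dive V)\\
&+(a(\rho)v-a(r)V)\cdot(z\dive U-y\dive V),\\
\Xi_2={}&q(\rho)\dive X+(1+a(\rho))\,v\cdot X+v\cdot\dive(U\otimes V-V\otimes U).
\end{align*}

By truncating $\rho$, one sees that $\rho v$ is a gradient and that $\nabla(\rho q(\rho))=(1+a(\rho))\rho v$. Hence $\int\rho\,\Xi_2=0$.

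Since $\rho q(\rho)^2=b(\rho)^2\le C\Theta$, we have $\rho(q(\rho)-q(r))^2\le C\omega$. This bound replaces the assumption $s+2\le\gamma$ of \cite{BGL}. Also $\rho(a(\rho)-a(r))^2\le C\omega$ and $\sqrt\rho\,z=\nabla\delta-(\sqrt\rho-\sqrt r)V$. Therefore $\int\rho|\Xi_1|\le C\cD$.

The last identity, together with \eqref{pt} and \eqref{ehr}, shows that $\cE^a$ satisfies \eqref{garding}. We conclude as in Theorem \ref{thEK}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} P. Antonelli, P. Marcati, On the finite energy weak solutions to a system in quantum fluid dynamics, Comm. Math. Phys. 287 (2009), 657--686.
\bibitem{BT} D. Basari\'c, T. Tang, On well-posedness of quantum fluid systems in the class of dissipative solutions, arXiv:2203.11833.
\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes, On the well-posedness for the Euler-Korteweg model in several space dimensions, Indiana Univ. Math. J. 56 (2007), 1499--1579.
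\bibitem{BGL} D. Bresch, M. Gisclon, I. Lacroix-Violet, On Navier-Stokes-Korteweg and Euler-Korteweg systems: application to quantum fluids models, Arch. Ration. Mech. Anal. 233 (2019); arXiv:1703.09460.
\bibitem{CD} M. Caggio, D. Donatelli, Relative entropy inequality for capillary fluids with density dependent viscosity and applications, arXiv:2305.09339.
\bibitem{CVY} R. M. Chen, A. F. Vasseur, C. Yu, Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics, Adv. Math. 393 (2021); arXiv:2103.04905.
\bibitem{CG} G. Cianfarani Carnevale, J. Giesselmann, Extending relative entropy for Korteweg-type models with non-monotone pressure: large friction limit and weak-strong uniqueness, arXiv:2501.02915.
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010), 225--260.
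\bibitem{DFM} D. Donatelli, E. Feireisl, P. Marcati, Well/ill posedness for the Euler-Korteweg-Poisson system and related problems, Comm. Partial Differential Equations 40 (2015); arXiv:1408.5063.
\bibitem{ELS} T. Eiter, R. Lasarzik, M. \'Sliwi\'nski, Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics, arXiv:2601.20455.
\bibitem{GLT} J. Giesselmann, C. Lattanzio, A. E. Tzavaras, Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics, Arch. Ration. Mech. Anal. 223 (2017); arXiv:1510.00801.
\bibitem{GT} J. Giesselmann, A. E. Tzavaras, Stability properties of the Euler-Korteweg system with nonmonotone pressures, Appl. Anal. 96 (2017); arXiv:1611.01663.
\bibitem{KS} K. Koumatos, S. Spirito, Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued solutions, Comm. Pure Appl. Math. 72 (2019).
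\bibitem{LV} I. Lacroix-Violet, A. Vasseur, Global weak solutions to the compressible quantum Navier-Stokes equation and its semi-classical limit, J. Math. Pures Appl. 114 (2018).
\bibitem{MS} P. Markowich, J. Sierra, Non-uniqueness of weak solutions of the quantum-hydrodynamic system, arXiv:1805.04161.
\bibitem{Me} F. Mengual, Non-uniqueness of admissible solutions for the 2D Euler equation with $L^p$ vortex data, arXiv:2304.09578.
\bibitem{Sz} L. Sz\'ekelyhidi Jr., Weak solutions to the incompressible Euler equations with vortex sheet initial data, C. R. Math. Acad. Sci. Paris 349 (2011).
\end{thebibliography}

\end{document}
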